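\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,accents}

\newcommand{\re}{\mathbb{R}}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\ls}{\lesssim}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dia}[1]{\accentset{\diamond}{#1}}

\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{cor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}

\begin{document}

\title{Complex Interpolation between Banach Function Spaces and H\"older Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complex interpolation spaces between the continuous functions and the H\"older spaces $C^\alpha$, $0<\alpha<1$. They are neither Besov nor Lizorkin-Triebel spaces, and we give an explicit norm for them. This is a special case of one formula for $[X,C^\alpha]_\theta$, valid for every Banach function space $X$ on a metric measure space, without doubling or maximal inequalities. We also compute $[C(K),B^s_{p,v}(K)]_\theta$ for compact $K\subset\R$ and $d/p<s<1$.
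\end{abstract}

MSC subject class: 46B70, 46E35, 46E36, 30J05


\section{Introduction and Main Results}\label{s1}

H\"older spaces were among the first spaces to which the complex method was applied. Calder\'on's work \cite{Ca} gives
\begin{equation}\label{i1}
[C^{\alpha_0}([0,1]^d),C^{\alpha_1}([0,1]^d)]_\theta=\dia{C}^{(1-\theta)\alpha_0+\theta\alpha_1}([0,1]^d),
\qquad 0<\alpha_0<\alpha_1<1,
\end{equation}
where the diamond denotes the closure of the smooth functions. With a Lebesgue space at one end, the results of Frazier and Jawerth \cite{FJ} lead to
\begin{equation}\label{i2}
[L_p(\R),C^\alpha(\R)]_\theta=F^{\alpha\theta}_{\frac{p}{1-\theta},\frac{2}{1-\theta}}(\R),\qquad 1<p<\infty .
\end{equation}
Both formulas can be read off from a wavelet isomorphism, which turns the two spaces into sequence lattices. This fails for $\alpha_0=0$ in \eqref{i1} and for $p=\infty$ in \eqref{i2}, which are the same problem:
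\begin{center}
\emph{what lies between the continuous and the H\"older continuous functions?}
\end{center}
To our knowledge no description of $[C,C^\alpha]_\theta$ has been available, even on an interval. For Sobolev couples with an $L_\infty$ endpoint it is known that the expected formula can be false, see Curc\u{a} \cite{Cu}, and the true spaces have resisted identification, see Moyart \cite{Mo}.

We answer the question by following the plan which Zhuo, Hovemann and Sickel \cite{ZHS} used for Lizorkin-Triebel-Morrey spaces. First the interpolation norm is computed on the intersection of the two spaces, in terms of a Calder\'on product of lattices. Then the closure of the intersection is identified through differences and a vanishing condition. In \cite{ZHS} the passage to lattices is linear. Here it has to be replaced by nonlinear constructions, and these turn out to work in great generality.

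Let $(\Omega,\rho)$ be a metric space with a $\sigma$-finite Borel measure which is positive on all balls, and let $X$ be a Banach function space on $\Omega$. Throughout the paper
\[
0<\theta<1,\qquad q:=\frac{2}{1-\theta},\qquad \sigma:=\alpha\theta .
\]
We write $X^{1-\theta}$ for the space with norm $\|\,|f|^{1/(1-\theta)}\,|X\|^{1-\theta}$.

\begin{defi}\label{haj}
A sequence $(h_k)_{k\in\N_0}$ of non-negative measurable functions is a $\sigma$-gradient of $f$ if
\[
|f(x)-f(y)|\le 2^{-k\sigma}\big(h_k(x)+h_k(y)\big)\qquad\text{whenever}\quad 2^{-k-1}<\rho(x,y)\le 2^{-k},
\]
for all $x,y$ outside a null set. The space $M^\sigma_q(X^{1-\theta})$ consists of all $f$ for which
\[
\|f\,|X^{1-\theta}\|+\inf\Big\|\Big(\sum_{k=0}^\infty h_k^q\Big)^{1/q}\Big|X^{1-\theta}\Big\|<\infty ,
\]
the infimum being taken over all $\sigma$-gradients of $f$.
\end{defi}

For $X^{1-\theta}=L_p$, $p<\infty$, these are the Haj{\l}asz-Lizorkin-Triebel spaces of Koskela, Yang and Zhou \cite{KYZ}. The following theorem is the central result.

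\begin{satz}\label{main1}
Let $0<\alpha<1$, and let $\Omega$ and $X$ be as above. Then
\begin{equation}\label{i3}
[X,C^\alpha(\Omega)]_\theta=\overline{X\cap C^\alpha(\Omega)}^{\,\|\,\cdot\,|M^{\sigma}_q(X^{1-\theta})\|}.
\end{equation}
The norms are equivalent with constants depending on $\alpha$ and $\theta$ only. If the norm of $X$ is order continuous, the right-hand side is all of $M^\sigma_q(X^{1-\theta})$.
\end{satz}

There are no further assumptions. For instance, $\Omega$ may be an arbitrary open subset of $\R$ or a separable Hilbert space, and $X$ may be a Morrey space or a Lebesgue space with an arbitrary weight. We single out two cases.

\begin{cor}\label{corp}
Let $0<\alpha<1$ and $1\le p<\infty$. Then
\[
[L_p(\Omega),C^\alpha(\Omega)]_\theta=M^\sigma_q\big(L_{p/(1-\theta)}(\Omega)\big).
\]
In particular, \eqref{i2} is also true for $p=1$.
\end{cor}

\begin{cor}\label{corc}
Let $0<\alpha<1$. Then $[C_b(\Omega),C^\alpha(\Omega)]_\theta$ consists of all $f\in C_b(\Omega)$ which have a $\sigma$-gradient with
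\begin{equation}\label{i4}
\sum_{k=0}^\infty h_k^q\in L_\infty(\Omega)\qquad\text{and}\qquad
\lim_{L\to\infty}\Big\|\sum_{k=L}^\infty h_k^q\Big|L_\infty(\Omega)\Big\|=0 .
\end{equation}
\end{cor}

In the Euclidean setting the gradients can be eliminated, and Besov spaces can be admitted. For $k\in\N_0$ let $\cq_k$ be the family of cubes $2^{-k}(m+(-2,2)^d)$, $m\in\Z^d$. For a measure $\nu$ put
\[
E_Q(f,\nu):=\min_{c\in\C}\Big(\int_Q|f-c|^q\,d\nu\Big)^{1/q}.
\]

\begin{satz}\label{main2}
Let $K\subset[0,1]^d$ be compact and non-empty. Suppose
\begin{itemize}
\item[(a)] $1\le p,v\le\infty$ and $d/p<s<1$;
\item[(b)] $\frac1{\tilde p}:=\frac{1-\theta}{2}+\frac{\theta}{p}$ and $\frac1{\tilde v}:=\frac{1-\theta}{2}+\frac{\theta}{v}$.
\end{itemize}
Let $Y$ be the space of all $f\in C(K)$ for which
\begin{equation}\label{i5}
\|f\,|Y\|:=\sup_K|f|+\sup_\nu\bigg(\sum_{k=0}^\infty 2^{k\theta(s-\frac dp)\tilde v}\Big(\sum_{Q\in\cq_k}E_Q(f,\nu)^{\tilde p}\Big)^{\tilde v/\tilde p}\bigg)^{1/\tilde v}
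\end{equation}
is finite, where $\nu$ runs through all Borel probability measures on $K$. Then
\[
[C(K),B^s_{p,v}(K)]_\theta=\dia{Y},
\]
the closure in $Y$ of the restrictions of smooth functions.
\end{satz}

For $p=v=\infty$ this says that $[C(K),C^\alpha(K)]_\theta$ is the closure of the smooth functions in the norm
\begin{equation}\label{i6}
\sup_K|f|+\sup_\nu\Big(\sum_{k=0}^\infty2^{k\sigma q}\sum_{Q\in\cq_k}\min_{c\in\C}\int_Q|f-c|^q\,d\nu\Big)^{1/q}.
\end{equation}
The norm is of Morrey type, with the supremum over balls replaced by a supremum over measures. Singular measures cannot be omitted: they are the reason why \eqref{i2} does not extend to $p=\infty$. Also the restriction $\alpha<1$ is necessary.

\begin{prop}\label{main3}
{\rm (i)} Let $K=[0,1]^d$, $0<\alpha<1$ and $1\le v\le\infty$. On the smooth functions, the norm of $[C(K),C^\alpha(K)]_\theta$ is equivalent neither to that of $F^\sigma_{\infty,v}(K)$ nor to that of $B^\sigma_{\infty,v}(K)$.

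{\rm (ii)} For $\alpha=1$, i.e., for Lipschitz functions, the left-hand side of \eqref{i3} still embeds into the right-hand side. Equality fails for $X=L_\infty$ on the circle.
\end{prop}

Section \ref{s2} collects the known facts we use. Section \ref{s3} derives pointwise estimates for differences from an analytic family. Sections \ref{s4} and \ref{s5} go the opposite way: we build analytic families by Schur's algorithm, and we decompose a function with a $\sigma$-gradient so that this construction applies. The results above are proved in Section \ref{s6}. Related work and remaining questions are the subject of Sections \ref{s7} and \ref{s8}.

\subsection*{Notation}

Balls $B(x,r)$ are open, and $\R$ carries the maximum norm. The cube $\lambda Q$ has the center of $Q$ and $\lambda$ times its side length. We put $\osc(f,E):=\sup_{x,y\in E}|f(x)-f(y)|$, with value $0$ for $E=\emptyset$. The $\ell_2$-norm of a sequence $g$ is $|g|_2$. We write $a\ls b$ for $a\le Cb$, where $C$ depends only on $\alpha,\theta$ and, in the Euclidean statements, on $d,s,p,v$. Finally, we fix a number $A=A(\theta)$ with
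\[
A^\theta\ge2\qquad\text{and}\qquad A^{1-\theta}\ge4 .
\]


\section{Function spaces and the complex method}\label{s2}

\subsection{Function spaces}

A \emph{Banach function space} $X$ is a Banach space of classes of complex measurable functions such that $f\in X$ and $|g|\le|f|$ imply $g\in X$ and $\|g\,|X\|\le\|f\,|X\|$. Its norm is \emph{order continuous} if $f_j\downarrow0$ a.e., $f_j\in X$, implies $\|f_j\,|X\|\to0$. The space $C^\alpha(\Omega)$, $0<\alpha\le1$, is normed by
\[
\sup_\Omega|f|+\sup_{x\neq y}\frac{|f(x)-f(y)|}{\rho(x,y)^\alpha}.
\]
These spaces, as well as $M^\sigma_q(X^{1-\theta})$, embed continuously into the space $L_0(\Omega)$ of measurable functions. The space $M^\sigma_q(X^{1-\theta})$ is complete, since the gradients of an absolutely convergent series can be added.

Besov and Lizorkin-Triebel spaces on $K$ are defined by restriction from $\R$. For a family $W=(W_Q)$, $Q\in\cq_k$, $k\in\N_0$, and $\tau>0$ let
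\[
\|W\|_{k,p}:=\Big(\sum_{Q\in\cq_k}|W_Q|^p\Big)^{1/p},\qquad
\|W\,|b^\tau_{p,v}\|:=\Big(\sum_{k=0}^\infty2^{k\tau v}\|W\|_{k,p}^v\Big)^{1/v},
\]
with suprema for infinite exponents. If $d/p<s<1$ and $\lambda\ge1$ is fixed, then $B^s_{p,v}(\R)$ consists of the bounded continuous functions for which the right-hand side of
\begin{equation}\label{osc}
\|f\,|B^s_{p,v}(\R)\|\sim\|f\,|L_p(\R)\|+\big\|(\osc(f,\lambda Q))_Q\,\big|b^{s-d/p}_{p,v}\big\|
\end{equation}
is finite. This is the discrete form of \cite[Thm.~3.5.1]{T2}.

\subsection{The complex method}

Let $\ca$ be the space of bounded continuous functions on the strip $0\le\operatorname{Re}\zeta\le1$ which are holomorphic inside. For a Banach couple $(X_0,X_1)$ denote the norm of $[X_0,X_1]_\theta$ by $\|\cdot\|_\theta$. We need the following facts, see \cite[Ch.~4]{BL} and, for (C3), \cite[Lemma~2.5]{Sta}.
\begin{itemize}
\item[(C1)] $X_0\cap X_1$ is dense in $[X_0,X_1]_\theta$. The latter space does not change if $X_0$ is replaced by a closed subspace containing $X_0\cap X_1$.
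\item[(C2)] $\|f\|_\theta\le\|f\,|X_0\|^{1-\theta}\|f\,|X_1\|^\theta$ for $f\in X_0\cap X_1$.
\item[(C3)] For $f\in X_0\cap X_1$, the norm $\|f\|_\theta$ is the infimum of
\[
\|F\|:=\max_{j=0,1}\sup_{t\in\re}\|F(j+it)\,|X_j\|
\]
over all finite sums $F(\zeta)=\sum_l\varphi_l(\zeta)f_l$ with $\varphi_l\in\ca$, $f_l\in X_0\cap X_1$ and $F(\theta)=f$.
\end{itemize}
Write the harmonic measure of the strip at $\theta$ as $(1-\theta)P_0+\theta P_1$, where $P_j$ is a probability measure on $\operatorname{Re}\zeta=j$. Subharmonicity of $\log|\varphi|$ and Jensen's inequality give
\begin{equation}\label{jensen}
|\varphi(\theta)|\le\|\varphi\,|L_{1/2}(P_0)\|^{1-\theta}\,\|\varphi\,|L_1(P_1)\|^\theta,\qquad\varphi\in\ca .
\end{equation}


\section{Differences of analytic families}\label{s3}

The estimate of this section is a substitute for the Littlewood-Paley inequality. We replace the average of a function over a ball by a point of least size in the convex hull of its values. As the ball shrinks this size increases, and convexity converts the increments into a square function.

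\subsection{A convexity lemma}

Since $L_1(P_0)$ is not uniformly convex, we add one coordinate. On the convex cone
\[
\Gamma:=\big\{\xi=(w,\varphi)\in\re\times\ca:\ w\ge\|\varphi\,|L_1(P_0)\|\big\}
\]
define
\[
\mathcal N(\xi):=\int\sqrt{w^2+|\varphi|^2}\,dP_0,\qquad J(\xi):=\mathcal N(\xi)^2+w^2 .
\]
Then $\mathcal N(\xi)\le2w$ and $J(\xi)\le5w^2$.

\begin{lem}\label{convex}
Let $\xi_j=(w_j,\varphi_j)\in\Gamma$, $j=1,2$, and $\Delta:=J(\xi_1)+J(\xi_2)-2J(\frac{\xi_1+\xi_2}{2})$. Then
\[
\|\varphi_1-\varphi_2\,|L_{1/2}(P_0)\|\le13\sqrt\Delta .
\]
\end{lem}

\begin{proof}
We may assume $w_1\le w_2$ and $w_2>0$. Regard $\xi_j$ as a function on $\operatorname{Re}\zeta=0$ with values in Euclidean $\re^3$. Put $h:=|\xi_1|+|\xi_2|$, $e:=h-|\xi_1+\xi_2|$, $H:=\int h\,dP_0$ and $D:=\int e\,dP_0$. Then $0\le D\le H\le4w_2$ and
\[
2\Delta\ge(w_1-w_2)^2+H^2-(H-D)^2\ge(w_1-w_2)^2+HD .
\]
By Lagrange's identity,
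\[
|w_2\varphi_1-w_1\varphi_2|^2\le|\xi_1|^2|\xi_2|^2-\langle\xi_1,\xi_2\rangle^2
\le|\xi_1||\xi_2|\,\big(h^2-|\xi_1+\xi_2|^2\big)\le h^3e .
\]
H\"older's inequality yields
\[
\|w_2\varphi_1-w_1\varphi_2\,|L_{1/2}(P_0)\|\le H^{3/2}D^{1/2}\le4w_2\sqrt{2\Delta}.
\]
In the decomposition
\[
\varphi_1-\varphi_2=\frac{w_2\varphi_1-w_1\varphi_2}{w_2}+\frac{w_1-w_2}{w_2}\,\varphi_2
\]
the two terms therefore have quasi-norms at most $4\sqrt{2\Delta}$ and $\sqrt{2\Delta}$. The square root of the quasi-norm is subadditive, so the sum has quasi-norm at most $9\sqrt{2\Delta}$.
\end{proof}

\subsection{The pointwise estimate}

\begin{prop}\label{point}
Let $F(\zeta,x)=\sum_l\varphi_l(\zeta)f_l(x)$ be a finite sum with $\varphi_l\in\ca$ and $f_l\in C_b(\Omega)$. Put $f:=F(\theta,\cdot)$ and
\[
w(x):=\int|F(\cdot,x)|\,dP_0,\qquad
\omega(x,r):=\sup_{y,y'\in B(x,r)}\int|F(\cdot,y)-F(\cdot,y')|\,dP_1 .
\]
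There are Borel functions $a_j\ge0$, $j\in\N_0$, with $\sum_ja_j^2\le10w^2$ such that
\[
G_k(x):=\sum_{j=k}^\infty a_j(x)^{1-\theta}\,\omega(x,2^{2-j})^\theta
\]
satisfies
\begin{equation}\label{pt}
|f(x)-f(y)|\le13\big(G_k(x)+G_k(y)\big)\qquad\text{for}\quad\rho(x,y)\le2^{-k},\ k\in\N_0 .
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1.} The points $(w(y),F(\cdot,y))$, $y\in\Omega$, form a bounded subset of $\Gamma$ in a finite-dimensional space. For $k\ge-1$ let $C_k(x)$ be the closed convex hull of those with $y\in B(x,2^{1-k})$. Let $m_k(x)$ be the minimum of $J$ on $C_k(x)$, and let $\varphi_{k,x}$ be the second component of a minimizer. Then
\[
0\le m_k(x)\le m_{k+1}(x)\le5w(x)^2 .
\]
The number $m_k(x)$ is an infimum over finite convex combinations, and the balls are open. Hence $m_k$ is upper semicontinuous. So
\[
a_k:=(m_{k+1}-m_{k-1})^{1/2},\qquad k\in\N_0,
\]
is Borel measurable, and $\sum_ka_k^2\le10w^2$.

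{\em Step 2.} Let $\rho(x,y)\le2^{-k}$. Then $C_{k+1}(y)\subset C_k(x)\subset C_{k-1}(y)$. The midpoint of the minimizers in $C_{k+1}(y)$ and $C_k(x)$ belongs to $C_k(x)$. For these two points Lemma \ref{convex} therefore applies with
\[
\Delta\le m_{k+1}(y)-m_k(x)\le a_k(y)^2 .
\]
Both points lie in $C_{k-1}(y)$, so $\|\varphi_{k+1,y}-\varphi_{k,x}\,|L_1(P_1)\|\le\omega(y,2^{2-k})$. Now \eqref{jensen} gives
\begin{equation}\label{step}
|\varphi_{k+1,y}(\theta)-\varphi_{k,x}(\theta)|\le13\,a_k(y)^{1-\theta}\,\omega(y,2^{2-k})^\theta .
\end{equation}
Since $f$ is continuous, $\varphi_{j,x}(\theta)\to f(x)$ as $j\to\infty$. Summing \eqref{step} with coinciding points we obtain
\[
|f(x)-\varphi_{k,x}(\theta)|\le13\,G_k(x),\qquad|f(y)-\varphi_{k+1,y}(\theta)|\le13\,G_{k+1}(y).
\]
One more application of \eqref{step} proves \eqref{pt}.
\end{proof}


\section{Analytic families from Schur's algorithm}\label{s4}

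A power series with square summable coefficients need not be bounded. We correct it so that it becomes bounded, keeps its value at one point, and depends in a Lipschitz way on the coefficients on smaller circles. For $g=(g_0,\dots,g_m)\in\C^{m+1}$ and $r>0$ put
\[
|g|_{(r)}:=\sum_{n=0}^mr^n|g_n| .
\]

\subsection{A nonlinear power series}

\begin{lem}\label{schur}
Let $0<z_0\le1/2$ and $m\in\N_0$. To each $g\in\C^{m+1}$ one can assign a function $\Psi(g)$ in the disc algebra such that
\begin{itemize}
\item[(i)] $|\Psi(g)(z)|\le C|g|_2$ for $|z|\le1$;
\item[(ii)] $\Psi(g)(z_0)=\sum_ng_nz_0^n$;
\item[(iii)] $|\Psi(g)(z)-\Psi(g')(z)|\le C|g-g'|_{(r)}$ for $|z|=r$, $0<r\le1/2$.
\end{itemize}
The constant $C$ is absolute.
\end{lem}

\begin{proof}
{\em Step 1.} Let $0<\eta\le1/10$, $|z|\le1/2$, and let $\gamma,\delta\in\C^{m+1}$ satisfy $|\gamma|_2,|\delta|_2\le\eta$. Define
\[
T_j(u):=\frac{\gamma_j+zu}{1+\delta_jzu},\qquad S_n:=T_0\circ\dots\circ T_n(0),\qquad S_{-1}:=0 .
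\]
For $|u|\le1$ we have $|T_j(u)|\le\frac{20}{19}|\gamma_j|+\frac{10}{19}|u|\le1$.

Fix $n$. Put $u_n:=\gamma_n$, $u_n':=0$, and for $j<n$ let $u_j:=T_j(u_{j+1})$, $u_j':=T_j(u_{j+1}')$. The last inequality gives $|u|_2,|u'|_2\le3\eta$. From
\[
T_j(u)-T_j(u')=\frac{z(1-\gamma_j\delta_j)(u-u')}{(1+\delta_jzu)(1+\delta_jzu')}
\]
we get
\begin{equation}\label{incr}
S_n-S_{n-1}=z^n\gamma_n\Pi_n,\qquad
\Pi_n:=\prod_{j<n}\frac{1-\gamma_j\delta_j}{(1+\delta_jzu_{j+1})(1+\delta_jzu_{j+1}')} .
\end{equation}
By the Cauchy-Schwarz inequality $|\Pi_n-1|\le C\eta^2$. The function $\Pi_n$ is holomorphic in $(\gamma,\delta)$ and involves only coordinates with index at most $n$. By Cauchy's estimate its partial derivatives are bounded by $C\eta$ where $|\gamma|_2,|\delta|_2\le\eta/2$.

{\em Step 2.} From now on $\delta=\bar\gamma$ and $|\gamma|_2\le\eta/2$. Put $R_z(\gamma):=(\gamma_n(\Pi_n-1))_n$. Step 1 shows $|R_z(\gamma)|_2\le C\eta^2|\gamma|_2$ and
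\[
|R_z(\gamma)_n-R_z(\gamma')_n|\le C\eta^2\sum_{j\le n}|\gamma_j-\gamma_j'| .
\]
We fix an absolute $\eta$ so small that, for all $|z|\le1/2$ and $0<r\le1/2$,
\[
|R_z(\gamma)|_2\le\tfrac12|\gamma|_2,\qquad|R_z(\gamma)-R_z(\gamma')|_{(r)}\le\tfrac12|\gamma-\gamma'|_{(r)} .
\]

Let $|g|_2\le\varepsilon:=\eta/4$. The map $\gamma\mapsto g-R_{z_0}(\gamma)$ sends the ball $|\gamma|_2\le\eta/2$ into itself and contracts each norm $|\cdot|_{(r)}$. Its fixed point $\gamma(g)$ satisfies $\gamma(0)=0$ and
\[
|\gamma(g)-\gamma(g')|_{(r)}\le2|g-g'|_{(r)} .
\]
Let $\Phi(g)$ be $S_m$ for the parameters $\gamma(g)$, considered as a function of $z$. Since $\delta=\bar\gamma$, each $T_j$ maps the closed unit disc into itself whenever $|z|\le1$. So $\Phi(g)$ is in the disc algebra, $|\Phi(g)|\le1$ and $\Phi(0)=0$. By \eqref{incr},
\[
\Phi(g)(z)=\sum_nz^n\big(\gamma+R_z(\gamma)\big)_n,\qquad|z|\le1/2 .
\]
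Thus $\Phi$ satisfies (ii), and it satisfies (iii) with constant $3$.

{\em Step 3.} Now let $g$ be arbitrary. For $i\in\Z$ put $\psi_i(t):=(1-|\log_2t-i|)_+$, $\psi_i(0):=0$, and
\[
s_n:=\Big(\sum_{j\le n}|g_j|^2\Big)^{1/2},\qquad g^i_n:=\psi_i(s_n)g_n .
\]
Then $g=\sum_ig^i$ is a finite sum, $|g^i|_2\le2^{i+1}$, and $g^i=0$ if $2^{i-1}\ge|g|_2$. Hence
\[
\Psi(g):=\sum_i\varepsilon^{-1}2^{i+1}\,\Phi(\varepsilon2^{-i-1}g^i)
\]
has the properties (i) and (ii). For $0<t\le t'$ we have $\sum_i|\psi_i(t)-\psi_i(t')|\le3(t'-t)/t$. Together with $|g_n|\le s_n$ and $|g_n'|\le s_n'$ this gives
\[
\sum_i|g_n^i-(g')_n^i|\le|g_n-g_n'|+3|s_n-s_n'|\le4\sum_{j\le n}|g_j-g_j'| .
\]
So $\sum_i|g^i-(g')^i|_{(r)}\le8|g-g'|_{(r)}$, and (iii) follows from Step 2.
\end{proof}

\subsection{An estimate of the interpolation norm}

\begin{prop}\label{synth}
Let $g_n\in X\cap C^\alpha(\Omega)$, $|n|\le N$, and $R_0,R_1>0$. Assume that $w:=(\sum_n|g_n|^2)^{1/2}$ satisfies $\|w\,|X\|\le R_0$, and that for all $x,y\in\Omega$
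\[
\sum_nA^{-n}|g_n(x)|\le R_1,\qquad\sum_nA^{-n}|g_n(x)-g_n(y)|\le R_1\,\rho(x,y)^\alpha .
\]
Then $f:=\sum_nA^{-n\theta}g_n$ has norm $\|f\|_\theta\ls R_0^{1-\theta}R_1^\theta$ in $[X,C^\alpha(\Omega)]_\theta$.
\end{prop}

\begin{proof}
Apply Lemma \ref{schur} with $z_0:=A^{-\theta}$ and put
\[
G(z,x):=\Psi\big(g_{-N}(x),\dots,g_N(x)\big)(z).
\]
Then $z_0^{-N}G(z_0,\cdot)=f$, and
\begin{equation}\label{bounds}
|G(z,\cdot)|\ls w\quad(|z|\le1),\qquad\|z^{-N}G(z,\cdot)\,|C^\alpha\|\ls R_1\quad(|z|=1/A).
\end{equation}
Moreover, $G(z,\cdot)$ is bounded in $C^\alpha$ on the circle $|z|=z_0$, with a bound depending on $N$.

By Cauchy's formula the Taylor coefficients of $G$ belong to $C^\alpha$ and are dominated by $Cw$. So the Fej\'er means $G_l$ of $G$ are polynomials with coefficients in $X\cap C^\alpha$. They are averages of rotations of $G$ and hence obey the same three bounds. Applying (C3) to
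\[
F_l(\zeta):=(R_0/R_1)^{\zeta-\theta}A^{N\zeta}\,G_l(A^{-\zeta},\cdot)
\]
we obtain $\|F_l(\theta)\|_\theta\ls R_0^{1-\theta}R_1^\theta$ from \eqref{bounds}. As $l\to\infty$, the sequence $F_l(\theta)$ tends to $f$ in $X$ and remains bounded in $C^\alpha$. By (C2) it tends to $f$ in the norm $\|\cdot\|_\theta$.
\end{proof}


\section{A decomposition of functions with a $\sigma$-gradient}\label{s5}

We approximate $f$ by H\"older functions with growing constants. At each stage the previous approximation is changed only where this is unavoidable. As a result, every distance is affected by essentially one stage, and the differences of the pieces become summable.

\begin{prop}\label{decomp}
Let $0<\alpha<1$. Let $f$ be real-valued with $\sigma$-gradient $(h_k)$, and put $h_{-1}:=|f|$. Assume that $w:=(\sum_{k\ge-1}h_k^q)^{1/2}$ is finite a.e. Then there are $f_n\in C^\alpha(\Omega)$, $n\in\Z$, with
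\begin{equation}\label{d1}
|f-f_n|\ls A^{-n\theta}w\quad\text{a.e.},\qquad\|f_n\,|C^\alpha\|\ls A^{n(1-\theta)},
\end{equation}
such that the functions $g_n:=A^{n\theta}(f_{n+1}-f_n)$ satisfy
\begin{equation}\label{d2}
\sum_{n\ge N}|g_n|^2\ls\sum_{k:\ 2^{k\alpha}h_k^{q/2}>A^N}h_k^q\le w^2\quad\text{a.e.},\qquad N\in\Z,
\end{equation}
and, for all $x,y\in\Omega$,
\begin{equation}\label{d3}
\sum_{n\in\Z}A^{-n}|g_n(x)|\ls1,\qquad\sum_{n\in\Z}A^{-n}|g_n(x)-g_n(y)|\ls\rho(x,y)^\alpha .
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1. A change of index.} Replace $\rho$ by $\min(\rho,2)$. Adjoin a point $*$ at distance $2$ from all other points, and put $f(*)=h_k(*)=0$. Let $S$ consist of $*$ and a set of full measure on which $w<\infty$ and the gradient inequalities hold. On $S$ these inequalities now hold for all $k\ge-1$, which covers all pairs of points.

Write $a_k:=h_k^{q/2}$, so that $h_k=a_k^{1-\theta}$, and let $\lambda_n:=A^{n(1-\theta)}$. Define $r_n\ge0$ on $S$ by
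\[
r_n^\alpha:=\sup\big\{(A^{-n}a_k)^{1-\theta}\,2^{-k\alpha\theta}:\ k\ge-1,\ A^{-n}a_k>2^{-k\alpha}\big\},\qquad\sup\emptyset:=0 .
\]
Then $r_{n+1}\le r_n$ and $2^{-k\sigma}h_k\le\lambda_n\max(2^{-k\alpha},r_n^\alpha)$. Consequently
\begin{equation}\label{e1}
|f(y)-f(y')|\le\lambda_n\big(4\rho(y,y')^\alpha+r_n(y)^\alpha+r_n(y')^\alpha\big),\qquad y,y'\in S .
\end{equation}
Furthermore, $(A^nr_n^\alpha)^2$ is at most the sum of $a_k^2\,(A^n2^{-k\alpha}/a_k)^{2\theta}$ over those $k$ for which the bracket is less than $1$. Summing a geometric series in $n$ we find
\begin{equation}\label{e2}
\sum_{n\ge N}(A^nr_n^\alpha)^2\le2\sum_{k:\ 2^{k\alpha}a_k>A^N}a_k^2 .
\end{equation}

{\em Step 2. Admissible intervals.} For $x\in\Omega\cup\{*\}$ and $y\in S$ put $R_n(x,y):=\rho(x,y)+r_n(y)$ and
\[
t_n(x):=\inf_{y\in S}R_n(x,y),\qquad c_n(x):=\inf_{y\in S}\big(f(y)+5\lambda_nR_n(x,y)^\alpha\big).
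\]
The function $t_n$ is $1$-Lipschitz, $t_{n+1}\le t_n\le2$, and $t_n\le r_n$ on $S$. By \eqref{e1},
\[
|f(y)-f(y')|\le5\lambda_n\big(R_n(x,y)^\alpha+R_n(x,y')^\alpha\big),
\]
and therefore
\begin{equation}\label{e3}
|c_n(x)-f(y)|\le5\lambda_nR_n(x,y)^\alpha,\qquad y\in S .
\end{equation}
Using this for $n$ and $n+1$ and taking the infimum over $y$ gives
\begin{equation}\label{e4}
|c_{n+1}(x)-c_n(x)|\le10\lambda_{n+1}t_n(x)^\alpha .
\end{equation}
For $x\ne x'$ let
\[
D_n(x,x'):=\min\Big(\rho(x,x')^\alpha,\ \rho(x,x')\min\big(t_n(x),t_n(x')\big)^{\alpha-1}\Big).
\]
Then $D_n\le D_{n+1}$. Concavity of $t\mapsto t^\alpha$ shows $|R_n(x,y)^\alpha-R_n(x',y)^\alpha|\le D_n(x,x')$ for every $y$. Hence the endpoints of the interval
\[
I_n(x):=\big[c_n(x)-40\lambda_nt_n(x)^\alpha,\ c_n(x)+40\lambda_nt_n(x)^\alpha\big]
\]
move by at most $45\lambda_nD_n(x,x')$ when $x$ is replaced by $x'$. From \eqref{e4} and $\lambda_{n+1}\ge4\lambda_n$ we conclude
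\begin{equation}\label{e5}
t_{n+1}(x)\ge t_n(x)/2\quad\Longrightarrow\quad I_n(x)\subset I_{n+1}(x).
\end{equation}
Taking $y=*$ in \eqref{e3} we see $I_n(x)\subset[-C\lambda_n,C\lambda_n]$ and $I_n(*)=\{0\}$.

{\em Step 3. The approximations.} Let $\pi_{n,x}$ be the nearest point map from $\re$ onto $I_n(x)$, and put
\[
f_n(x):=\lim_{N\to\infty}\pi_{n,x}\circ\pi_{n-1,x}\circ\dots\circ\pi_{-N,x}(0).
\]
The limit exists because these maps are $1$-Lipschitz and the length of $I_{-N}(x)$ tends to $0$. We have $f_n(x)\in I_n(x)$ and $f_{n+1}(x)=\pi_{n+1,x}(f_n(x))$. The nearest point map onto $[a,b]$ is $u\mapsto\max(a,\min(u,b))$, and $\lambda_nD_n$ increases with $n$. By induction,
\[
|f_n(x)-f_n(x')|\le45\lambda_nD_n(x,x').
\]
This and \eqref{e3} with $y=x$ prove \eqref{d1}, since $\lambda_nr_n^\alpha\ls A^{-n\theta}w$ by \eqref{e2}.

For $u_n:=A^{-n}g_n=\lambda_n^{-1}(f_{n+1}-f_n)$ we obtain, using \eqref{e4},
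\begin{equation}\label{e6}
|u_n(x)|\ls t_n(x)^\alpha,\qquad|u_n(x)-u_n(x')|\ls D_{n+1}(x,x').
\end{equation}
The first inequality and \eqref{e2} give \eqref{d2}.

{\em Step 4. Proof of \eqref{d3}.} By \eqref{e5}, $u_n(x)=0$ unless $n$ belongs to
\[
\Lambda(x):=\{n:\ t_{n+1}(x)<t_n(x)/2\}.
\]
From one element of $\Lambda(x)$ to the next, both $t_n(x)$ and $t_{n+1}(x)$ are at least halved. Thus, for every $t>0$,
\begin{equation}\label{e7}
\sum_{n:\ t_n(x)\le t}|u_n(x)|\ls t^\alpha .
\end{equation}
The choice $t=2$ is the first part of \eqref{d3}.

Now let $\delta:=\rho(x,x')>0$. By symmetry it is enough to sum $|u_n(x)-u_n(x')|$ over $n\in\Lambda(x)$. We distinguish three cases.
\begin{itemize}
\item If $t_{n+1}(x)\ge2\delta$, then $t_{n+1}(x')\ge t_{n+1}(x)/2$, and \eqref{e6} bounds the term by $C\delta\,t_{n+1}(x)^{\alpha-1}$. Since $\alpha<1$, these terms add up to at most $C\delta^\alpha$.
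\item The case $t_{n+1}(x)<2\delta\le t_n(x)$ occurs for at most one $n$, which contributes at most $C\delta^\alpha$.
\item If $t_n(x)<2\delta$, then $t_n(x')<3\delta$. We apply \eqref{e7} at $x$ and at $x'$ and again get $C\delta^\alpha$.
\end{itemize}
This proves the second part of \eqref{d3}.
\end{proof}


\section{Computation of the interpolation spaces}\label{s6}

\subsection{Proof of Theorem \ref{main1}}\label{s61}

We abbreviate $M:=M^\sigma_q(X^{1-\theta})$.

{\em Step 1.} We show $\|f\,|M\|\ls\|f\|_\theta$ for $f\in X\cap C^\alpha$. Let $F$ be as in (C3) with $\|F\|\le1$, and use the notation of Proposition \ref{point}. The function $w$ is the Bochner integral of $|F(\zeta)|$ with respect to $P_0$, so $\|w\,|X\|\le1$. Moreover $\omega(x,r)\le(2r)^\alpha$. By \eqref{pt}, $h_k:=13\cdot2^{k\sigma}G_k$ is a $\sigma$-gradient of $f$, and
\[
h_k\ls\sum_{j\ge k}2^{-(j-k)\sigma}a_j^{1-\theta}.
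\]
Because $(1-\theta)q=2$, Young's inequality yields $(\sum_kh_k^q)^{1/q}\ls w^{1-\theta}$. Also $|f|\le w^{1-\theta}$ by \eqref{jensen}. Hence $\|f\,|M\|\ls1$.

{\em Step 2.} For the converse let $f\in X\cap C^\alpha$ with $\|f\,|M\|<1$. We may assume that $f$ is real-valued. Apply Proposition \ref{decomp} with a gradient for which $\|w\,|X\|\le1$, and write
\[
f=f_{-N}+\sum_{n=-N}^{N-1}A^{-n\theta}g_n+(f-f_N).
\]
By Proposition \ref{synth} the sum in the middle has interpolation norm $\ls1$. By \eqref{d1} and (C2),
\begin{align*}
\|f_{-N}\|_\theta&\ls\big(\|f\,|X\|+A^{N\theta}\big)^{1-\theta}A^{-N(1-\theta)\theta},\\
\|f-f_N\|_\theta&\ls A^{-N\theta(1-\theta)}\big(\|f\,|C^\alpha\|+A^{N(1-\theta)}\big)^\theta .
\end{align*}
Both right-hand sides tend to $1$ as $N\to\infty$. So $\|f\|_\theta\ls1$.

{\em Step 3.} The two norms are equivalent on $X\cap C^\alpha$. Both $M$ and $[X,C^\alpha]_\theta$ are Banach spaces continuously embedded in $L_0(\Omega)$. Hence \eqref{i3} follows from (C1).

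Finally, let the norm of $X$ be order continuous and let $f\in M$ be real-valued. By \eqref{d2}, the functions $(\sum_{|n|\ge N}|g_n|^2)^{1/2}$ tend to $0$ in $X$. Proposition \ref{synth} shows that $f_N-f_{-N}$ is a Cauchy sequence in $[X,C^\alpha]_\theta$. By \eqref{d1} it converges to $f$ a.e. Thus $f\in[X,C^\alpha]_\theta$. \qed

\medskip\noindent
{\em Proof of Corollary \ref{corp}.} The norm of $L_p$ is order continuous, which gives the first assertion. By \cite{KYZ}, $M^\sigma_q(L_r(\R))=F^\sigma_{r,q}(\R)$ for $0<\sigma<1$ and $1<r,q<\infty$. This gives the second. \qed

\medskip\noindent
{\em Proof of Corollary \ref{corc}.} By (C1) we may replace $C_b$ by $X=L_\infty$.

If $f\in C^\alpha$ has the $\sigma$-gradient $(h_k)$, then $\min(h_k,2^{-k(\alpha-\sigma)}\|f\,|C^\alpha\|)$ is again a $\sigma$-gradient, and it satisfies \eqref{i4}. Every element of the closure in \eqref{i3} is the sum of a series of such functions which converges absolutely in $M$. Adding their gradients we obtain \eqref{i4}.

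Conversely, assume \eqref{i4} and let $f$ be real-valued. The $h_k$ are uniformly bounded. So the indices $k$ in the middle term of \eqref{d2} tend to infinity with $N$, uniformly in $x$. Hence $\sum_{n\ge N}|g_n|^2\to0$ in $L_\infty$. By Proposition \ref{synth}, $f=f_0+\sum_{n\ge0}A^{-n\theta}g_n$ converges in the interpolation space. \qed

\subsection{Proof of Theorem \ref{main2}}

Put $\tau:=s-d/p>0$ and $B:=B^s_{p,v}(K)$. Only cubes which meet $K$ carry coefficients. The second term in \eqref{i5} is
\[
\sup_\nu\big\|(E_Q(f,\nu))_Q\,\big|b^{\theta\tau}_{\tilde p,\tilde v}\big\| .
\]
It is lower semicontinuous under uniform convergence, so $Y$ is complete. Mollifications of an extension of $f\in B$ converge uniformly and are bounded in $B$. By (C1) and (C2), smooth functions are therefore dense in $[C(K),B]_\theta$. It remains to prove $\|f\|_\theta\sim\|f\,|Y\|$ for $f\in B$.

{\em Step 1. The estimate $\|f\,|Y\|\ls\|f\|_\theta$.} Let $F$ be as in (C3) with $\|F\|\le1$. Then $\sup_K|f|\ls1$, and Proposition \ref{point} applies on $K$ with $w\le1$. Put
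\[
V_Q:=\int\osc(F(\zeta),K\cap3Q)\,dP_1(\zeta).
\]
By \eqref{osc} and Minkowski's inequality $\|V\,|b^\tau_{p,v}\|\ls1$. If $x\in Q'\in\cq_j$, then $\omega(x,2^{2-j})\le V_{Q'}$. For $Q\in\cq_k$ let $k':=\max(k-2,0)$ and
\[
W_Q:=\sup\big\{2^{(j-k)\tau/2}V_{Q'}:\ j\ge k',\ Q'\in\cq_j,\ Q'\cap Q\neq\emptyset\big\}.
\]
Each such $Q'$ meets a bounded number of cubes of $\cq_k$. Hence
\[
\|W\|_{k,p}\ls\sum_{j\ge k'}2^{(j-k)\tau/2}\|V\|_{j,p},
\]
and Young's inequality gives $\|W\,|b^\tau_{p,v}\|\ls1$.

The functions $h_k:=\sum_{j\ge k'}2^{-(j-k)\theta\tau/2}a_j^{1-\theta}$ satisfy $\sum_kh_k^q\ls1$ on $K$. The set $K\cap Q$ has diameter at most $2^{-k'}$, so \eqref{pt} yields
\[
|f(x)-f(y)|\ls W_Q^\theta\big(h_k(x)+h_k(y)\big),\qquad x,y\in K\cap Q .
\]
Taking $c=f(y)$ and averaging in $y$ we obtain
\[
E_Q(f,\nu)\ls W_Q^\theta\,e_Q,\qquad e_Q:=\Big(\int_Qh_k^q\,d\nu\Big)^{1/q}.
\]
The cubes of $\cq_k$ have bounded overlap, whence $\sum_Qe_Q^q\ls1$. H\"older's inequality, first in $Q\in\cq_k$ and then in $k$, proves the estimate.

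{\em Step 2. A minimax argument.} Now let $f\in B$ with $\|f\,|Y\|\le1$. For $Q\in\cq_k$ put
\[
W^0_Q:=\delta\,\big(\osc(f,K\cap Q)+2^{-k}\big),
\]
where $\delta>0$ is so small that $\|W^0\,|b^\tau_{p,v}\|\le1$. The set
\[
\mathcal C:=\big\{(c,U):\ c_Q\in\C,\ |c_Q|\le1,\ U_Q\ge0,\ \|U\,|b^\tau_{p,v}\|\le1\big\}
\]
is convex and compact in the product topology. We claim that some $(c,U)\in\mathcal C$ satisfies
\begin{equation}\label{mm}
\sum_{Q\ni x}|f(x)-c_Q|^q\,(U_Q+W^0_Q)^{-\theta q}\le1\qquad\text{for all}\quad x\in K .
\end{equation}

Each term is continuous on $\mathcal C$. It is also convex, because $|a|^qb^{-\theta q}$ is the square of the convex function $b\,|a/b|^{1/(1-\theta)}$. By compactness it suffices to treat finitely many points and finitely many cubes. By the minimax theorem \cite{Fan} it then suffices to satisfy the $\nu$-average of \eqref{mm}, separately for each probability measure $\nu$ on these points.

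Given $\nu$, let $c_Q$ be a minimizer in the definition of $E_Q:=E_Q(f,\nu)$ with $|c_Q|\le1$. Put $\beta_k:=2^{k\theta\tau}\|E\|_{k,\tilde p}$, so that $\sum_k\beta_k^{\tilde v}\le1$. For $Q\in\cq_k$ with $E_Q\neq0$ define
\[
U_Q:=2^{-k\tau}\beta_k^{\tilde v/v}\Big(\frac{E_Q}{\|E\|_{k,\tilde p}}\Big)^{\tilde p/p},\qquad
e_Q:=\beta_k^{\tilde v/q}\Big(\frac{E_Q}{\|E\|_{k,\tilde p}}\Big)^{\tilde p/q},
\]
and let $U_Q=e_Q=0$ otherwise. Then $(c,U)\in\mathcal C$ and $E_Q=U_Q^\theta e_Q$. The $\nu$-average of the left-hand side of \eqref{mm} is at most $\sum_Qe_Q^q\le1$. The claim follows.

{\em Step 3. A change of metric.} Let $(c,U)$ satisfy \eqref{mm}, put $W:=U+W^0$, and fix $\alpha:=(1+s)/2$. Choose a smooth function $\chi$ supported in $(-3,3)^d$ and equal to $1$ on $[-2,2]^d$. For $Q=2^{-k}(m+(-2,2)^d)$ let
\[
\Xi_Q(x):=(2^kx-m)\,\chi(2^kx-m),
\]
and define
\[
\varrho(x,y):=\sup_QW_Q^{1/\alpha}\,|\Xi_Q(x)-\Xi_Q(y)|,\qquad x,y\in\R .
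\]
Since $W_Q\le2^{1-k\tau}$ on $\cq_k$, this is a continuous pseudometric with $\varrho\ls1$.

If $x,y\in K$ and $2^{-k-1}<|x-y|\le2^{-k}$, then some $Q\in\cq_k$ contains both points, and for this cube
\begin{equation}\label{pair}
W_Q\le2\varrho(x,y)^\alpha .
\end{equation}
So $\varrho$ is a metric on $K$, and by compactness it induces the usual topology. The choice of $W^0$ ensures $f\in C^\alpha(K,\varrho)$.

Put $\epsilon_Q(x):=1_Q(x)\,|f(x)-c_Q|\,W_Q^{-\theta}$. By \eqref{mm}, $\sum_Q\epsilon_Q^q\le1$. For the cube in \eqref{pair} we have
\[
|f(x)-f(y)|\le W_Q^\theta\big(\epsilon_Q(x)+\epsilon_Q(y)\big).
\]
Hence
\[
h_j:=\sup\big\{(2^{j\alpha}W_Q)^\theta\,\epsilon_Q:\ 2^{j\alpha}W_Q\le2\big\}
\]
is an $\alpha\theta$-gradient of $f$ with respect to $\varrho$. Summing a geometric series for each $Q$ gives $\sum_jh_j^q\ls1$.

We apply Theorem \ref{main1} on $(K,\varrho)$ with $X=L_\infty$, for any finite measure with support $K$. Its constants do not depend on the metric. Together with (C1) we obtain
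\begin{equation}\label{newmetric}
\big\|f\,\big|[C(K),C^\alpha(K,\varrho)]_\theta\big\|\ls1 .
\end{equation}

{\em Step 4. Return to the Besov space.} In view of \eqref{newmetric} it remains to show that $C^\alpha(K,\varrho)\hookrightarrow B$ with norm $\ls1$. Let $u$ be real-valued with $\|u\,|C^\alpha(K,\varrho)\|\le1$. McShane's formula
\[
\tilde u(x):=\inf_{y\in K}\big(u(y)+\varrho(x,y)^\alpha\big)
\]
gives an extension with $|\tilde u|\ls1$ and $|\tilde u(x)-\tilde u(y)|\le\varrho(x,y)^\alpha$ on $\R$. Outside a fixed cube all $\Xi_Q$ vanish, so $\tilde u$ is constant there. Subtracting this constant we may assume that $\tilde u$ is supported in that cube.

For $Q\in\cq_k$,
\[
\osc(\tilde u,Q)\ls\sum_{j=0}^\infty\min\big(1,2^{(j-k)\alpha}\big)\max\big\{W_{Q'}:\ Q'\in\cq_j,\ 2Q'\cap Q\neq\emptyset\big\}.
\]
A cube $2Q'$ meets at most $C\max(1,2^{(k-j)d})$ cubes of $\cq_k$. Therefore
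\[
2^{k\tau}\|(\osc(\tilde u,Q))_Q\|_{k,p}\ls\sum_{j\le k}2^{-(k-j)(\alpha-s)}\,2^{j\tau}\|W\|_{j,p}+\sum_{j>k}2^{-(j-k)\tau}\,2^{j\tau}\|W\|_{j,p}.
\]
Young's inequality and \eqref{osc} give $\|\tilde u\,|B^s_{p,v}(\R)\|\ls1$. The proof is complete. \qed

\subsection{Proof of Proposition \ref{main3}}

Let $\psi$ be a smooth function on $\R$, supported in $B(0,1)$ and equal to $1$ on the closure of $B(0,1/2)$. Let $\mathbf e$ be the first unit vector.

{\em Step 1. The spaces $B^\sigma_{\infty,v}$ with $v<\infty$.} Put
\[
u_N(x):=\sum_{j=1}^N4^{-j\sigma}\,\psi\big(4^{j+1}(x-4^{-j}\mathbf e)\big).
\]
The summands have disjoint supports $A_j$. The functions
\[
h_k:=C\sum_j2^{(k-2j)\sigma}\min(1,2^{2j-k})\,1_{A_j}
\]
form a $\sigma$-gradient which is bounded in $L_\infty(\ell_q)$, uniformly in $N$. So $\|u_N\|_\theta\ls1$ by Theorem \ref{main1}. On the other hand $u_N(4^{-j}\mathbf e)-u_N(0)=4^{-j\sigma}$ for $j\le N$. Hence \eqref{osc} gives $\|u_N\,|B^\sigma_{\infty,v}(K)\|\gtrsim N^{1/v}$.

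{\em Step 2. The spaces $F^\sigma_{\infty,v}$, including $F^\sigma_{\infty,\infty}=B^\sigma_{\infty,\infty}$.} Consider the Cantor set of the points
\[
x(\epsilon):=\sum_{j\ge1}3\epsilon_j4^{-j}\,\mathbf e,\qquad\epsilon_j\in\{0,1\},
\]
with its natural probability measure $\nu$. Let $Z_j$ be the set of midpoints of those construction intervals of length $4^{-j}$ on which $\epsilon_j=1$. Put
\[
f_N(x):=\sum_{j=1}^N4^{-j\sigma}\sum_{z\in Z_j}\psi\big(4^j(x-z)\big).
\]
This is a sum of smooth atoms. Consider a cube of side length $\ell\ge4^{-j}$. The atoms of level $j$ which meet it occupy at most the fraction $C(4^j\ell)^{-1/2}$ of its volume, and these fractions are summable in $j$. This is the Carleson condition in the atomic characterization of $F^\sigma_{\infty,1}$, see \cite{FJ}; no moment conditions are needed since $\sigma>0$. So $(f_N)$ is bounded in $F^\sigma_{\infty,1}$, and hence in every $F^\sigma_{\infty,v}$.

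On the Cantor set, $f_N(x(\epsilon))=\sum_{j\le N}4^{-j\sigma}\epsilon_j$. Changing the digit $\epsilon_j$, $j\le N$, preserves $\nu$, moves the point by $3\cdot4^{-j}$, and changes $f_N$ by $4^{-j\sigma}$. The two points lie in a common cube of $\cq_{2j-2}$. Integrating with respect to $\nu$ we get
\[
\sum_{Q\in\cq_{2j-2}}E_Q(f_N,\nu)^q\gtrsim4^{-j\sigma q}.
\]
By \eqref{i6}, $\|f_N\|_\theta\gtrsim N^{1/q}$. This proves (i).

{\em Step 3. Proof of (ii).} Step 1 in Subsection \ref{s61} does not use $\alpha<1$, which gives the embedding. On the circle the function $\sum_{j=1}^N2^{-j\theta}e^{i2^jt}$ has the $\theta$-gradient $C\min(1,2^{(N-k)(1-\theta)})$. So its norm in $M^\theta_q(L_\infty)$ is $\ls N^{1/q}$. Its interpolation norm dominates its norm in $[L_2,H^1]_\theta=H^\theta$, which is of order $N^{1/2}$. Since $q>2$, the two norms are not equivalent. \qed


\section{Comments on related work}\label{s7}

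Interpolation between Lebesgue and H\"older spaces goes back to Stampacchia \cite{St}, who worked with Campanato spaces. On metric spaces, real interpolation of Haj{\l}asz-type spaces was studied by Heikkinen, Ihnatsyeva and Tuominen \cite{HIT}, and complex interpolation of Besov spaces by Soto \cite{So}. Both papers work with doubling measures. Pointwise gradients were introduced by Haj{\l}asz \cite{Ha}. For $p=\infty$ the scale in \cite{KYZ} is defined by a Carleson condition, in order to recover $F^\sigma_{\infty,q}$. Corollary \ref{corc} shows that the complex method selects the unmodified norm of $L_\infty(\ell_q)$ instead.

Formula \eqref{i3} has the form of Shestakov's theorem \cite{Sh} for couples of lattices, on which \cite{ZHS} is based. If all distances in $\Omega$ equal $1$, it reduces to his formula for $[X,L_\infty]_\theta$. Corollary \ref{corc} is the counterpart of the description of the diamond spaces in \cite[Sect.~3]{ZHS}. Unlike the approach in \cite{ZHS}, ours needs no linear extension operator, and this is why the set $K$ in Theorem \ref{main2} can be arbitrary.

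Several ingredients have a history of their own.
\begin{itemize}
\item The recursion in Lemma \ref{schur} is due to Schur \cite{Sch}. Fournier \cite{Fo} used recursions of this kind to construct bounded analytic functions with prescribed lacunary coefficients.
\item The functions $c_n$ in Section \ref{s5} are variants of McShane's extension \cite{Mc}, and the successive projections onto $I_n(x)$ are the play operator of hysteresis theory.
\item Decompositions controlled by a square function, as in Proposition \ref{synth}, appear in Kunstmann's $\ell^q$-method \cite{Ku} and in the framework of Lindemulder and Lorist \cite{LL}.
\item Detecting the failure of an interpolation formula on a null set, as in Proposition \ref{main3}, is in the spirit of Curc\u{a}'s use of traces \cite{Cu}.
\end{itemize}


\section{Some open problems}\label{s8}

\begin{enumerate}
\item We have not determined the Lipschitz endpoint. For $\alpha=1$ our method gives only the embedding in Proposition \ref{main3}(ii). What is the right formula on a general metric space? The related problem of finding $[W^1_1(\R),W^1_\infty(\R)]_\theta$, see \cite{Cu,Mo}, is not settled by our results either.
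\item Theorem \ref{main2} requires $d/p<s<1$. For $s\le d/p$ points have zero capacity, and for $s>1$ constants have to give way to polynomials. What replaces \eqref{i5} in these cases?
\item If $X$ has the Fatou property, does Calder\'on's second method produce the whole space $M^\sigma_q(X^{1-\theta})$?
\end{enumerate}


\end{document}
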